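\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the $T$-path formula ($A_n$ case)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schiffler's formula expands a cluster variable of a Ptolemy cluster
algebra, in any seed, as a sum over $T$-paths. We put a total order on
the relevant edges of the triangulation, along which every $T$-path
increases. The sum can then be computed one triangle at a time, with a
single Ptolemy relation at each step. The resulting proof uses no
bijections between sets of paths.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

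The Ptolemy cluster algebra of Fomin and Zelevinsky
\cite[section 12]{FZ2} has a cluster variable for each diagonal of a
polygon, a coefficient for each boundary edge and a seed for each
triangulation $T$. Schiffler \cite[Theorem 1.2]{S1} showed that the
expansion of the variable of a diagonal $M$ in the seed of $T$ is a sum
over certain paths, called $T$-paths. He reports that Carroll and Price,
and Fomin and Zelevinsky, knew the formula too.

The purpose of this note is to give a simpler proof of this result,
which is restated as Theorem \ref{thm main}. The proof in \cite{S1}
compares the $T$-paths for $M$ with the $T$-paths for two other
diagonals. Since the definition of a $T$-path depends on the diagonal,
one has to split the paths into classes, construct maps between the
classes, check the axioms in both directions for each map, and prove
injectivity. Here $M$ stays fixed and the axioms are examined only once.
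They say that the path increases for a total order on the edges and that
certain edges occur only in odd positions (Lemma \ref{lem order}). These
two conditions make sense for unfinished paths and pass to initial
segments. So the sums over unfinished paths obey an evident recursion,
which the Ptolemy relation solves (Lemma \ref{lem sum}).

The formula has been extended to unpunctured surfaces \cite{ST,S2}, to
noncommutative polygons \cite{BR} and to dissections \cite{CJ,CHJ}. The
last two papers, like \cite{S1}, sort the $T$-paths by their first
steps. The same Laurent polynomials have also been described by perfect
matchings \cite{P}, by order ideals \cite{KY,PRS} and by complete paths,
which may backtrack \cite{S2}. To deduce Theorem \ref{thm main} from
such a description one needs, besides its proof, a bijection with
$T$-paths; see the appendices of \cite{GMV,LLN} for bijections of this
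kind.

Several of our ingredients are known. Induction along $M$ with one
exchange relation per triangle is the scheme of \cite{S1}, and our
recursion (\ref{eq rec}) takes the place of the maps constructed there.
The restriction to the triangles met by $M$ is standard, see
\cite[Remark 3.2]{MOZ}. Lemma \ref{lem sum} is an instance of the
transfer-matrix method \cite[section 4.7]{St}, which has been applied to
matchings of snake graphs by Musiker and Williams \cite{MW} and to order
ideals by Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{KY}. Our
contribution is the use of the edge order to apply this method to the
$T$-paths themselves.

\section{Cluster expansions and $T$-paths}

Fix $n\ge 1$ and a regular polygon $P$ with $n+3$ vertices. We write
$uv$ for the segment joining two distinct vertices $u$ and $v$; it is
either a boundary edge or a diagonal. Two distinct diagonals
\emph{cross} if they have a common point inside $P$. A
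\emph{triangulation} consists of the $n+3$ boundary edges and $n$
pairwise non-crossing diagonals.

\subsection{The Ptolemy cluster algebra}

We use the following description from \cite[section 12.2]{FZ2}. Each
segment $uv$ carries an element $x_{uv}=x_{vu}$, which is a cluster
variable if $uv$ is a diagonal and a generator of the coefficient
semifield if $uv$ is a boundary edge. Seeds correspond to
triangulations, and the $2n+3$ elements carried by a triangulation are
algebraically independent. The exchange relations are the Ptolemy
relations: whenever $ar$ crosses $pq$,
\begin{equation}\label{eq ptolemy}
x_{ar}=x_{aq}\,x_{pq}^{-1}\,x_{pr}+x_{ap}\,x_{qp}^{-1}\,x_{qr}.
\end{equation}
We put $x_{uu}=0$. Then (\ref{eq ptolemy}) also holds, trivially, if
$p,q,r$ are distinct and $a=q$.

\subsection{$T$-paths}

Fix a triangulation $T$ and a diagonal $M=ab$. A \emph{path} of length
$\ell\ge0$ is a sequence of vertices $\alpha=(a_0,\ldots,a_\ell)$ whose
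\emph{steps} $e_k=a_{k-1}a_k$, $1\le k\le\ell$, belong to $T$. The step
$e_k$ is called odd or even according to the parity of $k$. The
\emph{weight} of $\alpha$ is
\begin{equation}\label{eq weight}
x(\alpha)=x_{a_0a_1}\,x_{a_2a_1}^{-1}\,x_{a_2a_3}\,x_{a_4a_3}^{-1}\cdots,
\end{equation}
with one factor for each step, inverted if the step is even. A path of
length $0$ has weight $1$.

\begin{definition}[{\cite[Definition 1]{S1}}]
A \emph{$T$-path} from $a$ to $b$ is a path with $a_0=a$ and $a_\ell=b$
that has the following properties.
\begin{itemize}
\item[(T3)] No edge is used twice.
\item[(T4)] The number of steps is odd.
\item[(T5)] All even steps cross $M$.
\item[(T6)] The steps that cross $M$ occur in the order in which $M$
meets them on its way from $a$ to $b$.
\end{itemize}
We write $\mathcal P_T(a,b)$ for the set of these paths.
\end{definition}

The labels are those of \cite{S1}, where (T1) and (T2) express that
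$\alpha$ is a path from $a$ to $b$.

\subsection{Expansion formula}

\begin{thm}[Schiffler]\label{thm main}
For every triangulation $T$ and every diagonal $M=ab$ of $P$,
\[
x_{ab}=\sum_{\alpha\in\mathcal P_T(a,b)}x(\alpha).
\]
\end{thm}

We prove this in section \ref{sect proof}. Specializing the boundary
variables to $1$ gives the formula for trivial coefficients.

\begin{example}\label{ex hexagon}
Take the hexagon with consecutive vertices $a,c,d,b,e,f$, triangulated
by $cf$, $fd$ and $de$ (Figure \ref{fig order}). This is the part met by
$M$ of the octagon used as an example in \cite{S1}. The five $T$-paths,
written as words in the vertices, are
\[
afdb,\qquad afcdeb,\qquad acfedb,\qquad acfdeb,\qquad afcdfedb,
\]
and so
\[
x_{ab}=\frac{x_{af}x_{db}}{x_{fd}}
+\frac{x_{af}x_{cd}x_{eb}+x_{ac}x_{fe}x_{db}+x_{ac}x_{fd}x_{eb}}
      {x_{cf}x_{de}}
+\frac{x_{af}x_{cd}x_{fe}x_{db}}{x_{cf}x_{fd}x_{de}}.
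\]
\end{example}

\subsection{Positivity}

As in \cite{S1}, the theorem gives a strong form of the positivity
conjecture of \cite{FZ1} for Ptolemy algebras.

\begin{cor}
In any seed, a cluster variable is a sum of pairwise distinct Laurent
monomials whose denominators contain only cluster variables.
\end{cor}

\begin{proof}
We may assume $M\notin T$. The claim on denominators follows from (T5).
By (T3), the weight of a $T$-path determines its set of edges, and by
Lemma \ref{lem order} below this set determines the path.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sect proof}

If $M\in T$, then no edge of $T$ crosses $M$, so $(a,b)$ is the only
$T$-path and the theorem holds. Assume from now on that $M\notin T$.

Going from $a$ to $b$, the diagonal $M$ crosses edges
$\tau_1,\ldots,\tau_m$ of $T$ and passes through triangles
$\Delta_0,\ldots,\Delta_m$. Their union $Q$ is a polygon whose vertices
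are vertices of $P$, so it is convex. Let $\tau_0$ be either side of
$\Delta_0$ at $a$, and let $\tau_{m+1}$ be either side of $\Delta_m$ at
$b$. For $0\le i\le m$, the triangle $\Delta_i$ has the sides $\tau_i$,
$\tau_{i+1}$ and a third side $\sigma_i$, which does not cross $M$. Name
its vertices so that
\[
\tau_i=p_iq_i,\qquad \sigma_i=q_ir_i,\qquad \tau_{i+1}=p_ir_i .
\]
In particular $q_0=a$ and $r_m=b$. We order the edges of $T$ that lie in
$Q$ by
\begin{equation}\label{eq order}
\tau_0<\sigma_0<\tau_1<\sigma_1<\cdots<\tau_m<\sigma_m<\tau_{m+1},
\end{equation}
see Figure \ref{fig order}. For $1\le j\le m$, the diagonal $\tau_j$
separates $\Delta_0,\ldots,\Delta_{j-1}$ from
$\Delta_j,\ldots,\Delta_m$. Hence $q_i$, which is not on $\tau_{i+1}$,
belongs to no triangle after $\Delta_i$, and $r_i$, which is not on
$\tau_i$, belongs to no triangle before $\Delta_i$. Therefore
\begin{equation}\label{eq extreme}
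\text{$\sigma_i$ is the largest edge at $q_i$ and the smallest edge at $r_i$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate[label=left:$a$] (a) at (-2,0);
\coordinate[label=right:$b$] (b) at (2,0);
\coordinate[label=below left:$c$] (c) at (-1,-1.73);
\coordinate[label=below right:$d$] (d) at (1,-1.73);
\coordinate[label=above right:$e$] (e) at (1,1.73);
\coordinate[label=above left:$f$] (f) at (-1,1.73);
\draw[very thick] (a)--node[above left]{$\tau_0$}(f);
\draw[very thick] (f)--node[pos=.72,right]{$\tau_1$}(c);
\draw[very thick] (f)--node[pos=.28,right]{$\tau_2$}(d);
\draw[very thick] (e)--node[pos=.28,left]{$\tau_3$}(d);
\draw[very thick] (e)--node[above right]{$\tau_4$}(b);
\draw (a)--node[below left]{$\sigma_0$}(c);
\draw (c)--node[below]{$\sigma_1$}(d);
\draw (f)--node[above]{$\sigma_2$}(e);
\draw (d)--node[below right]{$\sigma_3$}(b);
\draw[dotted,thick] (a)--(b);
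\begin{scope}[xshift=5.5cm]
\coordinate[label=above:$p_i$] (p) at (0,1.5);
\coordinate[label=below left:$q_i$] (q) at (-1.2,-1.2);
\coordinate[label=below right:$r_i$] (r) at (1.2,-1.2);
\draw[very thick] (p)--node[pos=.3,left]{$\tau_i$}(q);
\draw[very thick] (p)--node[pos=.3,right]{$\tau_{i+1}$}(r);
\draw (q)--node[below]{$\sigma_i$}(r);
\draw[dotted,thick,->] (-1.6,0)--(1.6,0) node[right]{$M$};
\end{scope}
\end{tikzpicture}
\caption{The edges of Example \ref{ex hexagon}, and the triangle
$\Delta_i$}\label{fig order}
\end{figure}

Call a path in $Q$ \emph{ascending} if it starts at $a$, its steps
increase strictly for the order (\ref{eq order}), and no $\sigma_i$ is
an even step. Its length and its endpoint are arbitrary.

\begin{lem}\label{lem order}
The $T$-paths from $a$ to $b$ are exactly the ascending paths of odd
length that end at $b$.
\end{lem}

\begin{proof}
Such an ascending path clearly satisfies (T3), (T4) and (T6). An even
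step is neither the first nor the last step, so it is neither $\tau_0$
nor $\tau_{m+1}$. It is thus one of $\tau_1,\ldots,\tau_m$, which gives
(T5).

Conversely, let $(a_0,\ldots,a_\ell)$ be a $T$-path. Its even steps are
among $\tau_1,\ldots,\tau_m$. Each $a_k$ with $0<k<\ell$ lies on an even
step, so it is a vertex of $Q$ other than $a$ and $b$. By convexity the
path lies in $Q$. It remains to compare each odd step with the even
steps next to it. The first step is $\tau_0$ or $\sigma_0$, hence
smaller than all even steps. The last is $\sigma_m$ or $\tau_{m+1}$,
hence larger than all even steps. Any other odd step $e$ is preceded by
some $\tau_j$ and followed by some $\tau_k$, with $j<k$ by (T6). If $e$
crosses $M$, then $\tau_j<e<\tau_k$ by (T6). If not, then $e=\sigma_i$
for some $i$, because $e$ contains neither $a$ nor $b$. By
(\ref{eq extreme}), the adjacent step at $q_i$ is smaller than $e$ and
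the adjacent step at $r_i$ is larger. As $j<k$, we again get
$\tau_j<e<\tau_k$.
\end{proof}

For $0\le i\le m+1$, let $\mathcal A_i$ be the set of ascending paths
with no step larger than $\tau_i$. Let $O_i(u)$ and $E_i(u)$ be the
total weights of the paths in $\mathcal A_i$ that end at $u$ and have
odd and even length, respectively.

\begin{lem}\label{lem sum}
If $u$ is either endpoint of $\tau_i$ and $v$ is the other one, then
\[
O_i(u)=x_{au}\qquad\text{and}\qquad E_i(u)=x_{av}\,x_{uv}^{-1}.
\]
\end{lem}

\begin{proof}
The set $\mathcal A_0$ consists of $(a)$ and $(a,p_0)$. Since
$x_{aa}=0$, the claim holds for $i=0$.

Assume it for some $i\le m$, and write $p,q,r$ for $p_i,q_i,r_i$. The
paths in $\mathcal A_{i+1}$ are those of $\mathcal A_i$, possibly
continued along $\sigma_i=qr$ as an odd step, and then possibly along
$\tau_{i+1}=pr$. By (\ref{eq extreme}), no path in $\mathcal A_i$ ends
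at $r$. So a path ending at $p$ or $r$ is obtained either from a path
ending at $p$, by staying there or moving $p\to r$, or from a path of
even length ending at $q$, by moving $q\to r$ or $q\to r\to p$. Sorting
by endpoint and parity, we get
\begin{equation}\label{eq rec}
\begin{aligned}
O_{i+1}(p)&=O_i(p),&\qquad
O_{i+1}(r)&=E_i(p)\,x_{pr}+E_i(q)\,x_{qr},\\
E_{i+1}(r)&=O_i(p)\,x_{rp}^{-1},&
E_{i+1}(p)&=E_i(p)+E_i(q)\,x_{qr}\,x_{pr}^{-1}.
\end{aligned}
\end{equation}
By induction, the left column equals $x_{ap}$ and $x_{ap}x_{rp}^{-1}$,
as required, and
\[
O_{i+1}(r)=x_{aq}\,x_{pq}^{-1}\,x_{pr}+x_{ap}\,x_{qp}^{-1}\,x_{qr}=x_{ar}.
\]
Here (\ref{eq ptolemy}) applies because $\tau_i=pq$ separates $a$ from
$r$ if $i\ge1$, and $q=a$ if $i=0$. Finally,
$E_{i+1}(p)=O_{i+1}(r)\,x_{pr}^{-1}=x_{ar}\,x_{pr}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem order}, the sum in the theorem is $O_{m+1}(b)$. Since
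$b$ is an endpoint of $\tau_{m+1}$, this equals $x_{ab}$ by Lemma
\ref{lem sum}.
\end{proof}

\begin{rem}
The proof never commutes two factors and never uses $x_{uv}=x_{vu}$. It
therefore applies as written to invertible elements $x_{uv}$, $u\ne v$,
of any ring, provided that they satisfy (\ref{eq ptolemy}) and that
weights are multiplied in the order (\ref{eq weight}). This recovers the
noncommutative formula of Berenstein and Retakh \cite[Theorem 2.10]{BR}.
Their triangle relations are not needed, as was already shown in
\cite[Theorem B]{CHJ}.
\end{rem}

\begin{thebibliography}{GMV}

\bibitem[BR]{BR} A. Berenstein and V. Retakh, Noncommutative marked
surfaces, Adv. Math. 328 (2018), 1010--1087.

\bibitem[CJ]{CJ} \.{I}. \c{C}anak\c{c}{\i} and P. J{\o}rgensen, Friezes,
weak friezes, and T-paths, arXiv:2005.06230.

\bibitem[CHJ]{CHJ} M. Cuntz, T. Holm and P. J{\o}rgensen,
Non-commutative friezes and their determinants, the non-commutative
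Laurent phenomenon for weak friezes, and frieze gluing,
arXiv:2410.13507.

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, Cluster algebras I:
Foundations, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S. Fomin and A. Zelevinsky, Cluster algebras II:
Finite type classification, Invent. Math. 154 (2003), 63--121.

\bibitem[GMV]{GMV} E. Gunawan, G. Musiker and H. Vogel, Cluster
algebraic interpretation of infinite friezes, arXiv:1611.03052.

\bibitem[KY]{KY} E. Kantarc{\i} O\u{g}uz and E. Y{\i}ld{\i}r{\i}m,
Cluster expansions: T-walks, labeled posets and matrix calculations,
arXiv:2211.08011.

\bibitem[LLN]{LLN} K. Lee, L. Li and B. Nguyen, New combinatorial
formulas for cluster monomials of type $A$ quivers, arXiv:1604.06728.

\bibitem[MOZ]{MOZ} G. Musiker, N. Ovenhouse and S. W. Zhang, An
expansion formula for decorated super-Teichm\"uller spaces,
arXiv:2102.09143.

\bibitem[MW]{MW} G. Musiker and L. Williams, Matrix formulae and skein
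relations for cluster algebras from surfaces, arXiv:1108.3382.

\bibitem[PRS]{PRS} V. Pilaud, N. Reading and S. Schroll, Posets for
$F$-polynomials in cluster algebras from surfaces, arXiv:2311.06033.

\bibitem[P]{P} J. Propp, The combinatorics of frieze patterns and
Markoff numbers, arXiv:math/0511633.

\bibitem[S1]{S1} R. Schiffler, A cluster expansion formula ($A_n$ case),
Electron. J. Combin. 15 (2008), \#R64; arXiv:math/0611956.

\bibitem[S2]{S2} R. Schiffler, On cluster algebras arising from
unpunctured surfaces II, arXiv:0809.2593.

\bibitem[ST]{ST} R. Schiffler and H. Thomas, On cluster algebras arising
from unpunctured surfaces, arXiv:0712.4131.

\bibitem[St]{St} R. P. Stanley, \emph{Enumerative Combinatorics},
Volume 1, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
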